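\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\ord}{ord}

\title[Large gcd for disjoint cosets]{Sun's conjecture on disjoint cosets holds asymptotically in every group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n_1,\dots,n_k$ be the indices of $k$ pairwise disjoint cosets of finite index in an arbitrary group. We show that
\[
 \max_{1\le i<j\le k}\gcd(n_i,n_j)\ge k-O\bigl(k(\log k)^{-1/21}\bigr),
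\]
with an absolute implied constant. The main term is best possible, and is the one conjectured by Z.-W.~Sun. The argument combines an exact packing inequality, a sieve, a normal series adapted to large primes, and a spectral bound for gcd matrices. It relies on the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

The common divisors of a set of integers often reflect its combinatorial structure. The GCD graphs of Koukoulopoulos and Maynard~\cite{KM} and the extremal theorem of Green and Walker~\cite{GW} are two instances. Here the integers are the indices of pairwise disjoint cosets in a group.

Let $U,V$ be subgroups of finite index in a group $G$, and let $\gamma$ be the gcd of their indices. The index of $U\cap V$ is a multiple of the lcm of the two indices and is at most their product. Hence
\begin{equation}\label{eq:basic}
 \frac{[U:U\cap V]}{[G:V]}=\frac{[V:U\cap V]}{[G:U]}=\frac c\gamma
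 \quad\text{for an integer }1\le c\le\gamma
\end{equation}
(compare~\cite{MS}). This fraction is the proportion of the left cosets of $V$ met by a left coset of $U$. So disjoint cosets cannot have coprime indices.

In 2004 Z.-W.~Sun conjectured that the indices $n_1,\dots,n_k$ of $k\ge2$ pairwise disjoint left cosets satisfy
\begin{equation}\label{eq:sun}
 \max_{i<j}\gcd(n_i,n_j)\ge k
\end{equation}
(see~\cite{Sun}; this is Problem 20.99 of the Kourovka Notebook). The cosets of a subgroup of index $k$ give equality. Sun settled the case of finite $p$-groups, Zhu~\cite{Zhu} the case $k\le4$, and O'Bryant~\cite{OB} the case $G=\mathbb Z$, $k\le20$. For $G=\mathbb Z$ and large $k$, Fornal and Y.-C.~Sun~\cite{FS} recently obtained the lower bound
\[
 k\exp\Bigl(-(2+o(1))\sqrt{\log k/\log\log k}\Bigr).
\]
Their proof rests on the Chinese remainder theorem and on characters of cyclic groups. The general problem cannot be reduced to that case by keeping the indices, since the indices of disjoint cosets need not be the moduli of disjoint residue classes~\cite{Me1}. Voskresenskii~\cite{Vo} has announced a counterexample to \eqref{eq:sun} with $k=73$ and largest gcd $72$; we make no use of it.

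We prove that the conjectured bound is asymptotically correct, uniformly over all groups.

\begin{thm}\label{thm:main}
Let $G$ be any group, let $k\ge2$, and let $a_1H_1,\dots,a_kH_k$ be pairwise disjoint cosets with finite indices $n_i=[G:H_i]$. Then
\[
 \max_{i<j}\gcd(n_i,n_j)\ge k-O\Bigl(\frac{k}{(\log k)^{1/21}}\Bigr),
\]
where the implied constant is absolute.
\end{thm}

Call an integer \emph{$y$-smooth} if all its prime factors are at most $y$, and \emph{$y$-rough} if they all exceed $y$. Given $d$, let $n^\flat$ denote the largest $d$-smooth divisor of $n$. Theorem~\ref{thm:main} follows from a description of the indices.

\begin{thm}\label{thm:structure}
In the setting of Theorem~\ref{thm:main}, let $d\ge2$ and suppose that $\gcd(n_i,n_j)\le d$ whenever $i\ne j$. Then
\[
 \sum_{i:\ n_i^\flat\le d}\frac1{n_i^\flat}\le1
 \qquad\text{and}\qquad
 \#\{i:n_i^\flat>d\}\ll\frac d{(\log d)^{1/21}}.
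\]
\end{thm}

We have not optimized the exponent $1/21$. In Theorem~\ref{thm:structure} it cannot exceed $1$: for an integer $d$, take the classes $j\pmod{dp_j}$, where $p_1,p_2,\dots$ are the primes up to $d$.

Let us outline the proof. The first inequality comes from an induction which uses both the left and the right stabilizers of the cosets. For the second, a divisor of $n_i$ exceeding $d$ determines $i$. Counting such divisors with a sieve disposes of the indices with unusual factorizations, but for the others it only gives a bound slightly larger than $d$.

The remaining saving comes from the group. We construct a normal series in which factors involving larger primes lie lower. Two disjoint cosets separate in some factor of this series. By Lemmas~\ref{lem:simple} and~\ref{lem:series}, each index then has a large divisor from a short list attached to that factor, apart from cases which the sieve has removed. This is the only place where the classification enters. For each divisor on the list, the Gram matrix of suitably enlarged cosets is dominated by a gcd matrix of norm $O(d(\log d)^{-0.97})$, and this saving exceeds all the losses.

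The use of weights of total mass one for each coset, and of a gcd sum, follows Fornal and Sun~\cite{FS}. Restricting disjoint classes by means of moduli with pairwise coprime cofactors goes back to Erd\H os and Szemer\'edi~\cite{ES}. For solvable groups, the divisibility statement in Lemma~\ref{lem:series} appears in Menon's work on the Herzog--Sch\"onheim conjecture~\cite{Me2}.

Theorem~\ref{thm:structure} also restricts the nearly extremal families.

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:structure},
\[
 \sum_{i=1}^k\frac1{\min(n_i^\flat,d)}\le1+O\bigl((\log d)^{-1/21}\bigr).
\]
If $k\ge(1-o(1))d$ as $d\to\infty$, then $(1-o(1))d\le n_i^\flat\le d$ for all but $o(d)$ values of $i$.
\end{cor}

\begin{proof}
The first claim is immediate. When $k\ge(1-o(1))d$, it shows that the nonnegative numbers $d/\min(n_i^\flat,d)-1$ have sum $o(d)$. Together with the second estimate of the theorem, this gives the second claim.
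\end{proof}

Section~\ref{sec:reduction} derives both theorems from three propositions. The first is proved in Section~\ref{sec:packing} and the second in Section~\ref{sec:sieve}. Section~\ref{sec:structure} contains the group theory needed for the third, whose proof occupies Section~\ref{sec:weighted}.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:structure}}\label{sec:reduction}

After factoring out the core of $\bigcap H_i$, we may assume that $G$ is finite. Put $C_i=a_iH_i$. The first input is a group version of a necessary condition of Huhn and Megyesi~\cite{HM} for residue classes.

\begin{prop}\label{prop:packing}
Let $X\ge1$. Suppose that pairwise disjoint cosets in a finite group have indices $g_iu_i$, where $g_i\le X$ and the $u_i$ are $X$-rough and pairwise coprime. Then $\sum_i1/g_i\le1$. In particular there are at most $X$ cosets.
\end{prop}

From now on $d$ is a sufficiently large real number, and $\gcd(n_i,n_j)\le d$ for $i\ne j$. Implied constants are absolute. We write $P(n)$ for the largest prime factor of $n$, and $\omega(n)$ and $\tau(n)$ for its numbers of distinct prime factors and of divisors. Set
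\begin{gather*}
 L=\log d,\qquad \ell=\log L,\qquad \Lambda=\ell/100,\qquad A=L^{1/20},\\
 \delta=\Lambda/A,\qquad y_0=\exp(L^{2/5}),\qquad x=d^{1/(\Lambda+1)}.
\end{gather*}

List the prime factors of an integer in nondecreasing order, with multiplicity. The product of the first few of them, possibly none, is an \emph{initial segment}. Call $i$ \emph{large} if $n_i^\flat>d$. Its \emph{head} $h_i$ is the largest initial segment of $n_i$ not exceeding $d$, and its \emph{tail} is $n_i/h_i$. Let $E_i$ be the nonempty set of primes dividing $n_i^\flat/h_i$. Note that $\omega(n_i^\flat)\le2L+|E_i|$.

A \emph{pair} is $\alpha=(i,e)$ with $i$ large and $e\in E_i$. We give it weight $1/|E_i|$, so that the total weight of all pairs is the number of large $i$. For a pair we put $D=d/e$, we let $r$ be the largest initial segment of $n_i$ not exceeding $D$, and we let $p$ be the next prime in the list. As $h_ie>d$, we have $rp\mid h_i$. Thus
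\begin{equation}\label{eq:pair}
 rpe\mid n_i^\flat,\qquad re\le d<rpe,\qquad p\le e.
\end{equation}

A set $\cE$ of integers in $[y_0,d]$ is \emph{thin} if $P(t)\le t^{1/A}$ for all $t\in\cE$ and $|\cE\cap[1,Z]|\le\sqrt Z$ for all $Z\ge1$. A pair is \emph{regular} with respect to $\cE$ if the following hold.
\begin{enumerate}
\item[(R1)] $p>y_0$ and $D\le p^\Lambda$.
\item[(R2)] No $t\in\cE$ with $t\ge p^A$ divides $n_i$.
\item[(R3)] No prime power exceeding $d$ divides $n_i^\flat$, and $\sum1/q\le L^{-6}$, where the sum is over the primes $q\ge x$ dividing $n_i^\flat$.
\end{enumerate}
Condition (R1) gives $d=eD\le e^{\Lambda+1}$, so it implies $e\ge x$.

\begin{prop}\label{prop:sieve}
For every thin set, the pairs which are not regular have total weight $O(d\ell^7L^{-1/20})$.
\end{prop}

\begin{prop}\label{prop:weighted}
There is a thin set for which the regular pairs have total weight $O(dL^{-1/20})$.
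\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:structure}, assuming the propositions]
The numbers $n_i/n_i^\flat$ are $d$-rough, and hence pairwise coprime. So Proposition~\ref{prop:packing} with $X=d$ gives the first part of Theorem~\ref{thm:structure}, for every $d$. For large $d$ the second part is the sum of Propositions~\ref{prop:sieve} and~\ref{prop:weighted}. For bounded $d$ it suffices to note that each large $i$ is determined by a divisor of $n_i$ in $(d,d^2]$.

Now take $d=\max_{i<j}\gcd(n_i,n_j)\ge2$. Theorem~\ref{thm:structure} gives $k\le d+O(d(\log d)^{-1/21})$. This proves Theorem~\ref{thm:main} when $d\le k$, and there is nothing to prove when $d>k$.
\end{proof}

\section{A packing inequality}\label{sec:packing}

\begin{proof}[Proof of Proposition~\ref{prop:packing}]
We first claim that if $V_i$ are any subgroups of index $g_iu_i$, for $i$ in a set $I$, then the $X$-rough part of the index of $\bigcap_{i\in I}V_i$ is $\prod_{i\in I}u_i$. Suppose that this holds for an intersection $U$, and adjoin a new $V_i$. Then $u_i$ is coprime to $[G:U]$, so $\gamma=\gcd([G:U],g_iu_i)$ divides $g_i$. By \eqref{eq:basic} the index is multiplied by $u_i(g_i/\gamma)c$ with $c\le\gamma\le X$. This proves the claim.

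We now induct on the number $k$ of cosets $C_i=a_iH_i$, for all finite groups at once. The case $k\le1$ is trivial. Let
\[
 W=\bigcap_{i\ge2}a_iH_ia_i^{-1}.
\]
Since $WC_i=C_i$ for $i\ge2$, the set $WC_1$ is disjoint from $C_2,\dots,C_k$. By the claim, $\gcd([G:W],g_1u_1)$ divides $g_1$. Applying \eqref{eq:basic} to $W$ and $a_1H_1a_1^{-1}$, we see that $WC_1$ consists of a proportion at least $1/g_1$ of the left cosets of $H_1$.

For $i\ge2$, \eqref{eq:basic} also gives $[H_1:H_1\cap H_i]=g_i'u_i$ with an integer $g_i'\le g_i$, and $C_i$ meets a proportion $g_i'/g_i$ of the left cosets of $H_1$. For such a coset $Y$ put
\[
 \psi(Y)=\sum_{i\ge2:\ C_i\cap Y\ne\emptyset}\frac1{g_i'}.
\]
The nonempty sets $C_i\cap Y$ translate to disjoint cosets in $H_1$ of indices $g_i'u_i$. So $\psi(Y)\le1$ by induction, while $\psi(Y)=0$ for $Y\subseteq WC_1$. Averaging over $Y$ gives $\sum_{i\ge2}1/g_i\le1-1/g_1$.
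\end{proof}

\section{A sieve-theoretic reduction}\label{sec:sieve}

We start with a covering lemma, which is used again in Section~\ref{sec:weighted}.

\begin{lem}\label{lem:cover}
Suppose that a finite family of nonempty finite sets has at most $\nu$ pairwise disjoint members. Then there is a function $\lambda\ge0$ with $\sum_q\lambda(q)^2\le\nu$ and $\sum_{q\in S}\lambda(q)\ge1$ for every member $S$.
\end{lem}

\begin{proof}
Assume that the family is nonempty. Let $v=\sum\mu_S\mathbf 1_S$ be the point of least norm in the convex hull of the indicator vectors. Then $\langle v,\mathbf 1_S\rangle\ge\|v\|^2$ for every $S$. The Motzkin--Straus theorem~\cite{MoS} gives
$\|v\|^2\ge\sum_{S\cap S'\ne\emptyset}\mu_S\mu_{S'}\ge1/\nu$. Take $\lambda=v/\|v\|^2$.
\end{proof}

Call a finite family $(n_i)$ of positive integers \emph{$d$-admissible} if $\gcd(n_i,n_j)\le d$ for $i\ne j$ and, for $1\le X\le d$, every subfamily of the form $(g_iu_i)$ described in Proposition~\ref{prop:packing} has at most $X$ members. Our indices are $d$-admissible. The next two lemmas concern an arbitrary $d$-admissible family, with heads and pairs defined as before.

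A \emph{split} is a triple $(i,g,\rho)$, where $g$ is an initial segment of $n_i$ followed by the prime $s$, such that
\[
 gs\rho\mid n_i^\flat,\qquad g\rho\le d<s\rho.
\]
Then $\rho>1$, and every prime factor of $n_i/g$ is at least $s>g$.

Splits are produced greedily. Let $a$ be an initial segment, and suppose that $a\rho_0\mid n_i^\flat$ and $\rho_0\le d<a\rho_0$. Start from $\rho_0$ and go through the primes of $a$ from last to first, multiplying by each one unless the product would exceed $d$. Let $s$ be the last prime skipped, $\rho$ the product at that moment, and $g$ the product of the primes not yet examined. This gives a split with $\rho_0\mid\rho$ and $gs\rho/\rho_0\mid a$. The \emph{split of a pair} $(i,e)$ is obtained from $\rho_0=e$ and $a=rp$. It satisfies $P(\rho)=e$.

Call a split \emph{rare} if, for some $y\in[L,d]$, the number $\rho$ has a $y$-smooth divisor exceeding $y^{\Lambda-1}$.

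\begin{lem}\label{lem:count}
Let $\cS$ be a set of splits, each determined within $\cS$ by $i$ and $P(\rho)$. Put $\Sigma=\sum_{\cS}1/\omega(n_i^\flat/g)$.
\begin{enumerate}
\item In general, $\Sigma\ll d\ell$.
\item If all the splits are rare, then $\Sigma\ll dL^{-9}$.
\item Let $2\le D_1\le d^{1/3}$. If all the splits have $P(\rho)\ge d/D_1$, then $\Sigma\ll d\ell(\log D_1)/L$.
\item Let $y\ge2$, $V>2\Lambda$ and $y^V\le d$. If in all the splits $s\le y$ and $\rho$ has no prime factor in $(y^\Lambda,y^{V/2}]$, then $\Sigma\ll d\ell\Lambda/V$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a power of two $X\le d$, and consider the splits with $X/2<g\le X$. Here $i$ determines $g$. Let $S_i$ be the set of primes dividing $n_i^\flat/g$. Among pairwise disjoint sets $S_i$, at most $X$ contain a prime up to $X$. By admissibility at most $X$ do not, since a prime exceeding $d$ divides at most one $n_i$. Take $\lambda$ from Lemma~\ref{lem:cover} with $\nu=2X$. By Cauchy--Schwarz,
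\[
 \frac1{|S_i|}\le\sum_{q\in S_i}\lambda(q)^2.
\]

For a split and a prime $q\in S_i$, put $\rho^*=\rho$ if $q\nmid\rho$, and $\rho^*=\rho s/q$ otherwise. Let $\cR_X$ be the set of all numbers $\rho^*$ so obtained. The number $q\rho^*$ divides $n_i$ and exceeds $d$, so it determines $i$. Also $P(\rho)\in\{q,P(\rho^*)\}$. Hence each $q$ occurs for at most $2|\cR_X|$ splits, and
\begin{equation}\label{eq:count}
 \Sigma\le4\sum_XX|\cR_X|.
\end{equation}

The elements of $\cR_X$ lie in $(1,2d/X]$ and are $X/2$-rough. We use the upper bound sieve \cite[Theorem 2.2]{HR}: the number of integers up to $Z$ with no factor in a given set of primes $q\le Z$ is $\ll Z\prod_q(1-1/q)$. It gives $|\cR_X|\ll d/(X\log2X)$. Since $\sum_X1/\log2X\ll\ell$, this proves (1). In (4) we have $X/2<y$ and $2d/X\ge y^{V/2}$. We may therefore also sift by the primes in $(y^\Lambda,y^{V/2}]$, which gains a factor $O(\Lambda/V)$.

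In (3) we have $X<2D_1$, and $\rho^*$ is a prime times an $X/2$-rough number $c\le D_1$. Therefore
\[
 |\cR_X|\ll\frac d{XL}\sum_c\frac1c\ll\frac{d\log D_1}{XL\log2X},
\]
as required.

In (2), each $\rho^*$ has a $y$-smooth divisor $b>y^{\Lambda-2}$ for some $y\in[L,d]$. Round $y$ up to one of the $O(\ell)$ numbers $Y=L^{2^j}$. Then $b$ is $Y$-smooth and $b>Y^{\Lambda/4}$. With $\eta=5000/\log Y$, Rankin's trick bounds the sum of $1/b$ over all such $b$ by
\[
 Y^{-\eta\Lambda/4}\prod_{q\le Y}(1-q^{\eta-1})^{-1}\ll L^{-12}\log Y.
\]
Thus $|\cR_X|\ll dL^{-10}/X$, and (2) follows from \eqref{eq:count}.
\end{proof}

\begin{lem}\label{lem:crude}
There is an absolute constant $d_0$ such that, for $d\ge d_0$, every $d$-admissible family has $O(d\ell^6)$ members.
\end{lem}

\begin{proof}
At most $d$ members are not large. By Lemma~\ref{lem:count}(1), there are $O(d\ell^6)$ large $i$ such that $\omega(n_i^\flat/g)\le\ell^5|E_i|$ for the split of every pair $(i,e)$.

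For each other large $i$, fix the split of a pair with $J:=\omega(n_i^\flat/g)>\ell^5|E_i|$. Then $\omega(h_i/g)\ge J/2$, and so $\omega(n_i^\flat)\ll L$. At most $2\ell$ of the intervals $[2,L]$, $(L,L^2]$, $(L^2,L^4],\dots$ cover $[2,d]$. One of them, with right endpoint $y$, contains at least $J/4\ell$ prime factors of $h_i/g$. Each of these is at least $y^{1/(2\ell)}$. Let $V$ be the largest power of two not exceeding $J/8\ell^2$. Then $V\ge\ell^3/16$ and $s\le y$, and the $y$-smooth part of $h_i$ is at least $y^V$. In particular $y^V\le d$.

Suppose that $\rho$ has no prime factor in $(y^\Lambda,y^{V/2}]$. For given $y$ and $V$, Lemma~\ref{lem:count}(4) bounds the number of such $i$ by $O(V\ell^2\cdot d\ell\Lambda/V)=O(d\ell^4)$. There are $O(\ell^2)$ choices for $y$ and $V$.

Suppose instead that $\rho$ has a prime factor $q$ in this interval. We claim that $i$ has a rare split. Let $\rho'$ be the $y$-rough part of $\rho$. If our split is not already rare, then $\rho'>d/y^\Lambda$. Put $\rho_0=\rho'/q$, and let $a$ be the $y$-smooth part of $n_i$. Then $\rho_0\le d/q$ and $a\rho_0>dy^{V/2-\Lambda}>d$. The greedy procedure gives a split whose last entry is $\rho_0b$, with $b\mid a$ and $yb>d/\rho_0\ge q>y^\Lambda$. This split is rare. By Lemma~\ref{lem:count}(2), there are $O(dL^{-8})$ such $i$.
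\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sieve}]
We first deal with (R3). For each prime $q\le d$, at most one $n_i$ is divisible by a power of $q$ exceeding $d$. This accounts for $O(d/L)$ values of $i$. If the reciprocal sum in (R3) exceeds $L^{-6}$, then $n_i$ has at least $YL^{-8}$ prime factors in $(Y,2Y]$ for some power of two $Y\in[x/2,d]$. Put $j=\lceil2\Lambda\rceil$, so that $Y^j>d$. Any $j$ primes from $(Y,2Y]$ simultaneously divide at most one index. So for each $Y$ the number of such $i$ is at most
\[
 \binom Yj\Big/\binom{\lceil YL^{-8}\rceil}j\le(2L^8)^j=d^{o(1)}.
\]

Next consider the pairs with $D>y^\Lambda$, where $y=\max(p,y_0)$. In the split of such a pair, $\rho/e$ is $y$-smooth and exceeds $D/y$, so the split is rare. Since $\omega(n_i^\flat)\le3L|E_i|$, Lemma~\ref{lem:count}(2) shows that these pairs have weight $O(dL^{-8})$. We discard them. We also discard the $O(dL^{-7})$ values of $i$ which have such a pair and satisfy $|E_i|\le L$. For every remaining $i$ with $|E_i|\le L$, all primes in the tail are at least $x$.

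Each remaining pair which is not regular satisfies one of the following:
\begin{enumerate}
\item[(a)] $D\le y_0^\Lambda$;
\item[(b)] some $t\in\cE$ divides $n_i$ and has $D\le t^\delta$.
\end{enumerate}
In both cases $D\le d^\delta$. If $|E_i|>L$, then $\omega(n_i^\flat)\le3|E_i|$, so these pairs have weight $O(d\ell\delta)$ by Lemma~\ref{lem:count}(3). Assume from now on that $|E_i|\le L$.

Call a pair $(i,e)$ \emph{frequent} if $h_i$ is the head of at least $DL^2$ large $j$ with $|E_j|\le L$. Fix $e$, and put $D'=\max(D,d_0)$. We claim that the heads of the frequent pairs $(i,e)$ form a $D'$-admissible family. Since $h_ie\mid n_i$, their pairwise gcds are at most $D$. They are distinct, because $h_i>D$. Suppose that for some $X\le D'$ there are $\lfloor X\rfloor+1$ of them of the form described in Proposition~\ref{prop:packing}. Indices with the same head $h$ have pairwise coprime tails, because $hq>d$ for every prime $q$ in the tail. So for each of these heads in turn we can choose an index with that head, and with $|E_j|\le L$, whose tail is coprime to the primes up to $X$, to all these heads, and to the tails already chosen. Indeed, only $O(XL)$ primes up to $d$ must be avoided, and larger primes are never shared. The chosen cosets contradict Proposition~\ref{prop:packing}, and the claim follows. By Lemma~\ref{lem:crude} and Mertens' theorem, the number of frequent pairs with $D\le d^\delta$ is
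\[
 \ll\ell^6\sum_{d^{1-\delta}\le e\le d}\frac de\ll d\ell^6\delta,
\]
where the sum is over primes.

We are left with pairs which are not frequent. In case (b) we have $P(t)\le d^{1/A}<x$, so $t\mid h_i$. Since $\cE$ is thin, the number of such $i$ is at most
\[
 \sum_{t\in\cE}\frac dt\,t^\delta L^2\ll dL^2y_0^{-1/3}.
\]
In case (a), Lemma~\ref{lem:count}(3) with $D_1=y_0^\Lambda$ shows that the pairs with $\omega(h_i)\le\sqrt L$ have weight
\[
 \ll\sqrt L\cdot d\ell\Lambda L^{-3/5}\ll d\ell^2L^{-1/10}.
\]
Finally, the number of $h\le d$ with $\omega(h)>\sqrt L$ is at most $2^{-\sqrt L}\sum_{h\le d}\tau(h)\ll dL2^{-\sqrt L}$. Each such head accounts for at most $y_0^\Lambda L^2$ remaining values of $i$, so these contribute $O(d/L)$. All the bounds obtained are $O(d\ell^7L^{-1/20})$.
\end{proof}

\section{The key structural lemma for the normal series}\label{sec:structure}

For a finite simple group $T$, let $\cT(T)$ consist of $|T|$ and the indices of the maximal subgroups of $T$. All these numbers are at least $P(|T|)$. We first show that few of them can occur in our problem.

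\begin{lem}\label{lem:simple}
Consider nonabelian finite simple groups $T$ with $w:=P(|T|)>y_0$.
\begin{enumerate}
\item For $a\ge1$, the set $\cT(T)$ has $O(a^6\ell)$ elements up to $\min(w^a,d)$.
\item A subset of $\cT(T)$ with pairwise gcds at most $d$ has $O(L^3)$ elements.
\item There are $O(ZL^2)$ such groups with $w\le Z$ and $\min\cT(T)\le d$.
\end{enumerate}
\end{lem}

\begin{proof}
As $w$ is large, $T$ is alternating or of Lie type.

Let $T$ be alternating of degree $n$, so that $w\le n<2w$. A transitive subgroup whose order is divisible by a prime in $(n/2,n-3]$ is primitive and contains a cycle of that length. By Jordan's theorem \cite[Theorem 3.3E]{DM} it equals $T$. Hence $|T|$ and the indices of the transitive maximal subgroups are divisible by the product of these primes, which exceeds $d$. The other indices are $\binom nj\ge(n/j)^j$ with $j<n/2$. If such an index is at most $\min(w^a,d)$, then $j\le2L\le\sqrt n$, and so $j\le2a$. For $i<j<n/2$, the number $\binom ni$ divides $\binom nj\binom ji$, whence
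\[
 \gcd\Bigl(\binom ni,\binom nj\Bigr)\ge\binom ni\Big/\binom ji\ge2^i.
\]
This proves all three parts for alternating groups.

Let $T$ be of Lie type over $\mathbb F_q$. Let $n$ be the dimension of the natural module if $T$ is classical, and put $n=1$ otherwise. Then $\log|T|\asymp n^2\log q$ and $\log w\ll n\log q$. We use two consequences of the classification.
\begin{itemize}
\item $T$ has $O(n^6+n\log\log3q)$ conjugacy classes of maximal subgroups. See \cite[Theorem 1.1]{Ha} for classical groups and \cite[Theorem 1.3]{LMS} for groups of bounded rank.
\item There is an absolute integer $c$ such that the index $t$ of a maximal subgroup satisfies $t^c\ge|T|$, unless $n\ge20$ and the subgroup is a subspace subgroup. For $n\ge20$ this holds because primitive actions other than subspace actions have bounded base size~\cite{LS}. For $n<20$ it follows from $t\gg q$.
\end{itemize}

Consider first the $t\in\cT(T)$ with $t^c\ge|T|$. If one of them is at most $\min(w^a,d)$, then $n\ll a$ and $\log q\ll L$, so $|\cT(T)|\ll a^6\ell$. If $c+1$ of them have pairwise gcds at most $d$, then their lcm is at least $|T|^{1+1/c}d^{-c^2}$. As it divides $|T|$, we get $\log|T|\ll L$, and so $|\cT(T)|\ll L^3$.

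Now let $n\ge20$. Up to duality, a subspace subgroup stabilizes a subspace of dimension $j\le n/2$ which is totally singular (arbitrary in the linear case), nondegenerate, or nonsingular of dimension one. The only further case is $O_n^\pm(q)<\mathrm{Sp}_n(q)$ with $q$ even, for which we put $j=1$. The order formulae \cite[\S\S4.1, 4.8]{KL} show that each $j$ gives $O(1)$ indices, all at least $q^{jn/5}$, and that the indices of the nonparabolic subgroups are divisible by $q^{\lfloor n/4\rfloor}$. An index up to $w^a$ therefore has $j\ll a$, which completes (1).

For (2), there are only $O(n)$ subspace indices, so we may assume that $n>10L$. Then at most one nonparabolic index occurs. Let $M_i,M_j$ stabilize nested totally singular subspaces of dimensions $i<j\le n/2$, and let $Q$ be the order of the field of the natural module. Counting subspaces gives
\[
 [T:M_i]\ge Q^{i(n-(3i+1)/2)},\qquad [M_j:M_i\cap M_j]\le4Q^{i(j-i)}.
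\]
By \eqref{eq:basic}, the gcd of the two indices is at least the quotient of these bounds, hence at least $2^{n/4-2}>d$. So at most one parabolic index occurs.

Finally, in (3) the characteristic is at most $Z$, and the lower bounds above give $n\log q\ll L$.
\end{proof}

We can now define the thin set of Proposition~\ref{prop:weighted}. Let $\cE$ consist of the integers $t\in[y_0,d]$ of the following two kinds:
\begin{itemize}
\item prime powers with exponent at least $A$;
\item elements of $\cT(T)$, where $T$ is nonabelian simple and $y_0<P(|T|)\le t^{1/A}$.
\end{itemize}
By parts (1) and (3) of Lemma~\ref{lem:simple}, we have $|\cE\cap[1,Z]|\ll Z^{1/A}L^9$. This is $o(\sqrt Z)$ uniformly for $Z\ge y_0$, so $\cE$ is thin.

\begin{lem}\label{lem:series}
Every finite group $G$ has a series $G=G_0>G_1>\dots>G_N=1$ of normal subgroups with the following properties, where $B_j=G_{j-1}/G_j$ and $w_j=P(|B_j|)$.
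\begin{enumerate}
\item The sequence $\min(w_j,d)$ is nondecreasing.
\item Every proper subgroup of $B_j$ has index at least $w_j$.
\item If $w_j>y_0$, there is a simple group $T_j$ with $P(|T_j|)=w_j$ for which the following holds. Let $b>1$ be the index of a subgroup of $B_j$, and suppose that no prime power exceeding $d$ divides $b^\flat$. Then $b$ has a divisor $t$ such that either $t\in\cT(T_j)$, or $t=q^{\ord_{w_j}(q)}\le d$ for a prime $q<w_j$.
\end{enumerate}
\end{lem}

\begin{proof}
We build the series from the bottom. Let $\Gamma\ne1$ be the quotient of $G$ by the last subgroup constructed. Let $\pi$ be the set of prime factors of $|\Gamma|$ exceeding $d$ if there are any, and let $\pi=\{P(|\Gamma|)\}$ otherwise. As the next factor, take $B$ minimal among the normal subgroups of $\Gamma$ whose order is divisible by a prime in $\pi$. This ensures (1).

Put $w=P(|B|)$, so that $w\in\pi$. By minimality, $B$ is generated by its elements of $w$-power order. Hence every nontrivial quotient of $B$ has order divisible by $w$, which gives (2). Let $O$ be maximal among the normal subgroups of $\Gamma$ properly contained in $B$. All prime factors of $|O|$ are less than $w$ and at most $d$. The quotient $B/O$ is a direct power of a simple group $T$ with $P(|T|)=w$.

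For (3), take a maximal subgroup $M$ of $B$ whose index divides $b$. If $O\le M$, then $[B:M]\in\cT(T)$. Indeed, a maximal subgroup of a power of $T$ either has index $|T|$ or is the preimage of a maximal subgroup of one factor.

Otherwise, the image of $O$ in the primitive group induced on $B/M$ contains a minimal normal subgroup $R$ of that group. Suppose that $R$ is abelian. Then $[B:M]=|R|=q^a$ for a prime $q$ dividing $|O|$, and the primitive group embeds in $\mathrm{AGL}_a(q)$. Its order is divisible by $w$, so $\ord_w(q)\le a$. Also $q^a\le d$ by the hypothesis on $b$. This is the second alternative in (3).

Suppose finally that $R=S^m$ with $S$ nonabelian simple. Some element of $w$-power order acts nontrivially on $R$, and $w\nmid|S|$. So $w$ divides $|\mathrm{Out}(S)|$, or $m\ge w$. In the first case $S$ is of Lie type, in characteristic $q$ say, and has a field automorphism of order $w$. A primitive prime divisor of $q^w-1$ then divides $|S|$. It is congruent to $1$ modulo $w$, contrary to $P(|S|)<w$. In the second case we use the O'Nan--Scott theorem \cite[Chapter 4]{DM}: the degree $[B:M]$ is the $m$th power of a divisor of $|S|$, or is $|S|^{m'}$ with $m'\ge m/2$. So $b^\flat$ has a prime power divisor of size at least $2^{w/2}>d$, which is excluded.
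\end{proof}

\section{GCD sums and the weighted estimate}\label{sec:weighted}

The saving in Proposition~\ref{prop:weighted} comes from the following bound.

\begin{lem}\label{lem:gcd}
Let $v\ge y\ge y_0$ and $d'\le d$. Let $(m_\alpha,f_\alpha)$ be a finite family, with $m_\alpha$ a positive integer and $f_\alpha$ a prime, such that
\begin{enumerate}
\item[(a)] $m_\alpha$ is $y^2$-smooth and $m_\alpha\le\min(y^{2\Lambda},d'/x)$;
\item[(b)] $d'/v<m_\alpha f_\alpha\le d'$;
\item[(c)] if $\alpha\ne\beta$ and $f_\alpha=f_\beta$, then $f_\alpha\gcd(m_\alpha,m_\beta)\le d'/v$.
\end{enumerate}
Then, for all real $c_\alpha$,
\[
 \sum_{\alpha,\beta}c_\alpha c_\beta\gcd(m_\alpha,m_\beta)\ll d'L^{-0.97}\sum_\alpha c_\alpha^2.
\]
\end{lem}

\begin{proof}
The left side equals $\sum_a\varphi(a)\bigl(\sum_{\alpha:\,a\mid m_\alpha}c_\alpha\bigr)^2$. Write $m=m^-m^+$, where $m^-$ is the $\sqrt y$-smooth part of $m$. The prime factors of $m_\alpha^+$ lie in $(\sqrt y,y^2]$. So, summing over the possible values of $m_\alpha^+$,
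\begin{equation}\label{eq:plus}
 \sum_{m^+:\ a^+\mid m^+}\frac1{m^+}\ll\frac1{a^+}.
\end{equation}
Divide the $\alpha$ with $a\mid m_\alpha$ into the set $I_a$ where $a^-m_\alpha^+f_\alpha\le d'/v$ and the complementary set $J_a$. It suffices to bound the two resulting quadratic forms.

In $I_a$, fix the values $m^+$ and $f$, and put $Q=d'/(va^-m^+f)\ge1$. By (b), the $\sqrt y$-smooth number $m_\alpha^-/a^-$ exceeds $Q$, so it has a divisor in $(Q,Q\sqrt y]$. By (c), this divisor determines $\alpha$. Summing over $m^+$ and $f$ gives $|I_a|\ll\ell d'/(a\sqrt y)$. The divisor bound $\max_{m\le M}\tau(m)\le M^{1/\log\log M}$, valid for large $M$, gives $\tau(m_\alpha)\le y^{1/20}$, since $\log\log y\ge2\ell/5$. Hence
\[
 \sum_aa\Bigl(\sum_{I_a}c_\alpha\Bigr)^2
 \ll\frac{\ell d'}{\sqrt y}\sum_\alpha\tau(m_\alpha)c_\alpha^2
 \ll\frac{d'}L\sum_\alpha c_\alpha^2.
\]

In $J_a$, condition (c) shows that $m^+$ and $f$ determine $\alpha$. Put $\theta=1-1/\ell$ and $Z=d'/(a^-m^+)$. By (a) and (b), we have $Z\ge x$ and $1\le m_\alpha^-/a^-\le Z/f$. Dividing the primes $f$ into dyadic ranges, we find that
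\[
 \sum_{f\le Z}(Z/f)^\theta\ll\frac{\ell Z}{\log Z}+\ell Z^{1-1/(2\ell)}\ll\frac{\ell^2Z}L.
\]
With \eqref{eq:plus}, this gives $\sum_{J_a}(m_\alpha^-/a^-)^\theta\ll\ell^2d'/(aL)$. By Cauchy--Schwarz,
\begin{align*}
 \sum_aa\Bigl(\sum_{J_a}c_\alpha\Bigr)^2
 &\ll\frac{\ell^2d'}L\sum_\alpha c_\alpha^2\sum_{a\mid m_\alpha}(a^-/m_\alpha^-)^\theta\\
 &\le\frac{\ell^2d'}L\sum_\alpha c_\alpha^2\,\tau(m_\alpha^+)\prod_{q\mid m_\alpha}(1-q^{-\theta})^{-1}.
\end{align*}
We have $q^{-\theta}\le3/\min(q,L)$ and $\omega(m_\alpha)\le2L$, so the product over primes is $O(\ell^3)$. Finally, $m_\alpha^+$ has at most $4\Lambda$ prime factors counted with multiplicity, so $\tau(m_\alpha^+)\le2^{4\Lambda}\le L^{0.028}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weighted}]
Take the thin set $\cE$ from Section~\ref{sec:structure}. By (R1), the regular pairs fall into $O(\ell)$ ranges $y<p\le y^2$ with $y\ge y_0$. Fix one range. All pairs below are regular and belong to it.

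Take the series of Lemma~\ref{lem:series}. Let $b_j(i)$ be the index of $(H_i\cap G_{j-1})G_j/G_j$ in $B_j$, so that $n_i=\prod_jb_j(i)$. For a prime $p\le d$, the factors with $w_j<p$ form the top part of the series. Let $K_p$ be the term of the series just below them. For $\alpha=(i,e)$, the set $U_\alpha=C_iK_p$ is a coset of index
\[
 r'=\prod_{j:\ w_j<p}b_j(i).
\]
All prime factors of $r'$ are less than $p$, so $r'\mid r$. Give $G$ the uniform probability measure, and put
\[
 \phi_\alpha=r'\mathbf 1_{U_\alpha},\qquad
 \cA_\alpha=\{j:w_j\ge p,\ b_j(i)^\flat>1\}.
\]
The function $\phi_\alpha$ has mean $1$. The set $\cA_\alpha$ is nonempty, since $p$ divides some $b_j(i)$.

\smallskip
\emph{The lower bound.}
Fix $z\in G$. We claim that at most $2\Lambda+1$ of the sets $\cA_\alpha$ with $z\in U_\alpha$ are pairwise disjoint. In a pairwise disjoint collection, let $\beta$ be a pair with the largest value of $p$, and let $\alpha$ be any other pair. Then $i_\alpha\ne i_\beta$, since sets belonging to the same $i$ are nested. The images of $C_{i_\alpha}$ and $C_{i_\beta}$ meet in $G/K_{p_\alpha}$. Let $j$ be least such that their images in $G/G_j$ are disjoint. Then $w_j\ge p_\alpha$. Inside a coset of $G_{j-1}$ which they both meet, they give disjoint cosets in $B_j$. Hence
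\[
 1<\gcd\bigl(b_j(i_\alpha),b_j(i_\beta)\bigr)\le d.
\]
It follows that $j\in\cA_\alpha$. So $j\notin\cA_\beta$, which forces $w_j<p_\beta$. Different $\alpha$ give different $j$, and each contributes a factor $b_j(i_\beta)\ge w_j>y$ to $r'_\beta$. As $r'_\beta\le D_\beta\le y^{2\Lambda}$, the claim follows.

Applying Lemma~\ref{lem:cover} at each $z$, we obtain functions $F_j\ge0$ on $G$ with
\begin{equation}\label{eq:F}
 \sum_j\|F_j\|_2^2\le2\Lambda+1,\qquad
 \sum_{j\in\cA_\alpha}\langle\phi_\alpha,F_j\rangle\ge1\quad\text{for every }\alpha.
\end{equation}
By (R3), $n_i^\flat\le d^{1+|E_i|}$. So $\cA_\alpha$ has at most $3L|E_i|$ elements. At most $2L^{3/5}|E_i|$ of them have $w_j\le d$, because then $b_j(i)^\flat=b_j(i)>y_0$. Cauchy--Schwarz in \eqref{eq:F} now yields
\begin{equation}\label{eq:lower}
 \frac1{|E_i|}\ll
 L^{3/5}\sum_{\substack{j\in\cA_\alpha\\ w_j\le d}}\langle\phi_\alpha,F_j\rangle^2
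 +L\sum_{\substack{j\in\cA_\alpha\\ w_j>d}}\langle\phi_\alpha,F_j\rangle^2.
\end{equation}

\smallskip
\emph{The upper bound.}
We show that, for every $j$ and every real function $F$ on $G$,
\begin{equation}\label{eq:upper}
 \sum_{\alpha:\ j\in\cA_\alpha}\langle\phi_\alpha,F\rangle^2\ll\|F\|_2^2\cdot
 \begin{cases}d\ell L^{-0.67}&\text{if }w_j\le d,\\ dL^{-3}&\text{if }w_j>d.\end{cases}
\end{equation}
Write $w=w_j$. For each $i$ occurring in the sum, (R3) and Lemma~\ref{lem:series}(3) supply a divisor $t$ of $b_j(i)$, and $t\ge w\ge p$.

Consider first the $i$ with $t>d$. Their values of $t$ are distinct elements of $\cT(T_j)$ with pairwise gcds at most $d$. So there are $O(L^3)$ such $i$, by Lemma~\ref{lem:simple}(2), or trivially if $T_j$ is cyclic. We have $\|\phi_\alpha\|_2^2=r'\le d/e$ and $e\ge x$. By (R3), these pairs contribute $O(dL^{-3}\|F\|_2^2)$. This settles the case $w>d$.

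Now let $t\le d$. If $t\in\cT(T_j)$, then $t<w^A$ by (R2). Lemma~\ref{lem:simple}(1) leaves $O(A^6\ell)$ such values of $t$. We shall divide the pairs into groups, and attach to each group a family $(m_\alpha,f_\alpha)$ as in Lemma~\ref{lem:gcd}, with $r'_\alpha\mid m_\alpha$. By \eqref{eq:basic},
\[
 0\le\langle\phi_\alpha,\phi_\beta\rangle\le\gcd(r'_\alpha,r'_\beta)\le\gcd(m_\alpha,m_\beta).
\]
So the Gram matrix of the group has norm $O(d'L^{-0.97})$, and by duality the group contributes $O(d'L^{-0.97}\|F\|_2^2)$ to \eqref{eq:upper}. There are two kinds of groups.

Suppose that $q:=P(t)\ge p$. If $t=q^{\ord_w(q)}$, then $\ord_w(q)<A$ by (R2), and at most $A^2$ primes $q<w$ have this property. In all, there are $O(A^6\ell)$ values of $q$. For each of them we form two groups, with
\[
 (m,f)=(r,e)\quad\text{if }e\ne q,\qquad (m,f)=(r,p)\quad\text{if }e=q.
\]
In both groups, \eqref{eq:pair} gives $mfq\mid n_i$ and $d/q<mf\le d$. Within a group, distinct pairs with the same $f$ have distinct $i$. Thus (b) and (c) hold with $d'=d$ and $v=q$. Condition (a) follows from $r\le D\le\min(y^{2\Lambda},d/x)$.

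Suppose instead that $P(t)<p$. Then $tr'$ is a divisor of $n_i$ with all prime factors less than $p$, so $tr'\mid r$. For each $t$ we form one group, with
\[
 (m,f)=(rp/t,\ e),\qquad d'=dw/t,\qquad v=w.
\]
Here $r'\mid m$ and $m\le r$. By \eqref{eq:pair}, $mft\mid n_i$ and $d'/v=d/t<mf\le dp/t\le d'$. Since also $f\ge x$, conditions (a), (b) and (c) hold. It remains to sum $w/t$. The values $t\in\cT(T_j)$ contribute $O(A^6\ell)$. The values $t=q^{\ord_w(q)}\le d$ have exponent at most $2L$, so there are $O(L^2)$ of them. They exceed $w$ and are congruent to $1$ modulo $w$, so they contribute $O(\ell)$.

The sum of $d'$ over all groups is therefore $O(dA^6\ell)=O(d\ell L^{0.3})$. This proves \eqref{eq:upper}.

\smallskip
Finally, sum \eqref{eq:lower} over $\alpha$, and apply \eqref{eq:upper} and the first inequality of \eqref{eq:F}. The pairs in our range have total weight
\[
 \ll\Lambda\bigl(L^{0.6}\cdot d\ell L^{-0.67}+L\cdot dL^{-3}\bigr)\ll d\ell^2L^{-0.07}.
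\]
The sum over the $O(\ell)$ ranges is $O(dL^{-1/20})$.
\end{proof}

\end{document}
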